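# Constant force amplifies pulse solitons to any prescribed gain and reverses their asymmetry near the stability threshold

Claude

*Autonomous unpublished manuscript*

A vector soliton in a chain of rotating crosses couples a rotational pulse to a translational kink. Tang and Gao recently found that a constant force following this soliton amplifies the pulse, and they described the growth by assuming that the profile keeps its unforced shape. Here, we treat their continuum model for a small force $F$ without this assumption. We prove that the pulse follows the first-order growth law with an error $O(F)$ up to any prescribed gain, while emitting two explicit acoustic shelves. Next, we obtain the complete second-order law, which corrects the predicted asymmetry between positive and negative pulses under eccentric loading. For a wide force window and small angles, the asymmetry of slow solitons grows at twice the predicted rate, and near the stability threshold it has the opposite sign. We also prove that the first-order law fails beyond times of order $F^{-2}$.

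## I. INTRODUCTION

A kink leaves a net displacement behind it, so a constant force can do work on it. A pulse leaves none. Flexible mechanical metamaterials support vector solitons that contain one component of each type [1,2], and their coupling allows the pulse to be controlled through the kink. Such pulses have been amplified with nonreciprocal active forces [3]. More recently, Tang and Gao [4] showed numerically that a constant force in a window following the soliton is enough.

The theory of Ref. [4] inserts the unforced profile, with a slowly varying speed, into the energy balance. Its first order gives the growth rate. Its second order predicts that an eccentric force favors the positive pulse throughout the stable region. However, no error estimate is given, and the force itself deforms the profile by $O(F)$. This deformation contributes at the same order as the predicted asymmetry.

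Related effects are known for other solitons. A slowly changing Korteweg–de Vries (KdV) soliton emits a long, low wave called a shelf, and its speed acquires a correction [5,6]. Rigorous descriptions of slow soliton motion use Lyapunov functionals built from conserved quantities [7–9]. For KdV solitons they give an error of the order of the square root of the small parameter [10,11], and they cover amplification by multiplicative forcing [12]. Acoustic radiation from gray solitons has also been treated rigorously [13]. We use the shelf picture of Refs. [5,6], the functional of Ref. [7], and the idea of subtracting a correction before estimating the error [9,11]. None of these works treats the driven vector soliton.

To this end, we construct the deformation and the shelves and subtract them from the exact solution. This proves the first-order law of Ref. [4] for any even, nonnegative force window. It also gives a new second-order law, which locates the soliton to $o(1)$ after a distance of order $1/F$ and shows that the asymmetry changes sign within the stable region. All results are analytical and concern the continuum equations on the infinite line.

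## II. MECHANICAL MODEL

The displacement $U$ and rotation $\theta$ obey Eqs. (28) and (29) of Ref. [4],

$$U_{TT}=U_{XX}+\tfrac12(\theta^2)_X+F\chi, \tag{1}$$

$$\frac{\theta_{TT}}{\alpha^2}=(K_s-K_\theta)\theta_{XX}-6K_\theta\theta-4U_X\theta-2\theta^3+4bF\chi\cos\theta . \tag{2}$$

Here, $b$ is the eccentricity and $\chi$ is the moving force window. We set

$$\begin{gathered}\lambda=\sqrt{3K_\theta/2},\quad \omega=2\alpha\lambda,\quad (x,t)=\omega(X,T),\quad \theta=\lambda\phi,\quad U=\lambda^2u/\omega,\\ s=\alpha\sqrt{K_s-K_\theta},\quad \varepsilon=F/(\lambda^2\omega),\quad \beta=2\alpha b,\end{gathered}\tag{3}$$

and assume $0<s<1$, as in Ref. [4]. The window is $\chi(\xi)$, where $\xi=x-Y(t)$ and $Y$ is its center. We allow any even, bounded, compactly supported $\chi\ge0$ with $\ell=\int\chi\,d\xi>0$. The flat window of Ref. [4] is $\chi=1$ for $|\xi|\le h$ and zero elsewhere.

With $z=(v,V,\phi,\psi)=(u_x,u_t,\phi,\phi_t)$ and the stress $\sigma=v+\phi^2/2$, the equations become

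$$\begin{gathered}z_t=\mathcal F(z)+\varepsilon f(\phi),\\ \mathcal F(z)=(V_x,\ \sigma_x,\ \psi,\ s^2\phi_{xx}-\phi-\sigma\phi),\qquad f(\phi)=\chi\,(0,1,0,\beta\cos\lambda\phi).\end{gathered}\tag{4}$$

We work in $\mathcal X=L^2\times L^2\times H^1\times L^2$, with norm $\|\cdot\|$. The energy and momentum are

$$E=\tfrac12\int(V^2+\sigma^2+\psi^2+s^2\phi_x^2+\phi^2)\,dx,\qquad P=-\int(vV+\phi_x\psi)\,dx, \tag{5}$$

and they satisfy

$$\dot E=\varepsilon\int\chi(V+\beta\psi\cos\lambda\phi)\,dx,\qquad \dot P=-\varepsilon\int\chi(v+\beta\phi_x\cos\lambda\phi)\,dx. \tag{6}$$

For $\varepsilon=0$ and $0<c<s$, the soliton of speed $c$ [2] is $Q_c=(-j,\ cj,\ \Phi,\ -c\Phi_\xi)$, where

$$\Phi=a\operatorname{sech}\frac{\xi}{w},\quad j=\frac{\Phi^2}{2(1-c^2)},\quad a=\frac{2\sqrt{1-c^2}}{c},\quad w=\sqrt{s^2-c^2}. \tag{7}$$

Its rotation amplitude is $A=\lambda a$, and its kink height is $J=\int j\,d\xi=4w/c^2$. A prime will always denote $\partial/\partial c$ at fixed $\xi$. The soliton momentum $p=c\int(j^2+\Phi_\xi^2)\,d\xi$ satisfies

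$$p=\frac{8(2s^2-c^2-c^4)}{3c^3w},\qquad p'=-\frac{8q}{3c^4w^3},\qquad q=6s^4-9s^2c^2+(2+s^2)c^4 . \tag{8}$$

The stability condition of Refs. [4,7] is $p'<0$. It holds exactly for $c<c_*$, where

$$c_*^2=\frac{12s^2}{9+\sqrt{33-24s^2}} . \tag{9}$$

To specify how the window follows the soliton, we fix an even Schwartz function $k$ with $k_x<0$ for $x>0$, such as a Gaussian. The window is centered on the peak of the smoothed pulse:

$$\int k_x\big(x-Y(t)\big)\,\phi(x,t)\,dx=0. \tag{10}$$

Eqs. (4) and (10) are invariant under $(\phi,\psi,\beta)\to(-\phi,-\psi,-\beta)$. Therefore, a negative pulse can be treated as a positive pulse with $\beta$ replaced by $-\beta$.

## III. AMPLIFICATION RESULTS

Let $\tau=\varepsilon t$. For $0<c_{in}<c_*$, define $c_0(\tau)$ by

$$\frac{dc_0}{d\tau}=\Omega(c_0),\qquad c_0(0)=c_{in},\qquad \Omega=\frac{G}{p'},\qquad G=\int\chi j\,d\xi . \tag{11}$$

The corresponding growth rate is $da/d\tau=R=a'\Omega>0$. For the flat window, Eq. (11) is equivalent to Eq. (17) of Ref. [4], and

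$$R=\frac{3w^4\tanh(h/w)}{q\sqrt{1-c^2}} . \tag{12}$$

For any window, $R\to(4s)^{-1}\int\chi\operatorname{sech}^2(\xi/s)\,d\xi>0$ as $c\to0$. Thus $c_0$ decreases to zero and $a(c_0)$ grows linearly without bound.

The growing soliton emits a right-moving and a left-moving longitudinal wave. Their polarizations are $e_\pm=(1,\mp1,0,0)$, and their heights at emission are $\varepsilon n_\pm$, with

$$n_\pm=\frac{\Omega\,(J\pm cJ)'\mp\ell}{2(1\mp c)},\qquad \bar n=\frac{n_++n_-}{2}. \tag{13}$$

We define the shelves by $N_\pm(x,t)=n_\pm(c_0(\varepsilon t_1))$ at $x=Y(t_1)\pm(t-t_1)$ for $0\le t_1\le t$, and $N_\pm=0$ elsewhere.

**Theorem 1.** *Fix $c_{in}\in(0,c_*)$, any $\tau_*>0$, and $r\in\mathcal X$ with $\int k_xr_\phi\,dx=0$. Let $z(0)=Q_{c_{in}}+\varepsilon r$ and $Y(0)=0$. For all small $\varepsilon>0$, Eqs. (4) and (10) have a solution for $0\le t\le\tau_*/\varepsilon$. Every such solution satisfies*

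$$\Big\|z-Q_{c_0(\varepsilon t)}(\cdot-Y)-\varepsilon N_+e_+-\varepsilon N_-e_-\Big\|+|\dot Y-c_0(\varepsilon t)|\le C\varepsilon, \tag{14}$$

*with $C$ independent of $\varepsilon$ and $t$.*

The proof is given in Appendices A and B. The shelves have no rotational component, so the pulse is within $O(\varepsilon)$ of $\Phi$ in $H^1$. Since $\tau_*$ is arbitrary, every prescribed gain is reached by a sufficiently weak force.

The shelves never vanish together, because $(1-c)n_++(1+c)n_-=\Omega J'>0$. They have height $O(\varepsilon)$ and length of order $1/\varepsilon$. Therefore, the distance between $z$ and the bare soliton becomes of order $\varepsilon^{1/2}$, and the shelves must be subtracted to obtain Eq. (14).

At a fixed force, the linear growth cannot continue forever.

**Theorem 2.** *Let $0<\varepsilon\le1$, and let the window follow any continuous path. Every finite-energy solution of Eq. (4) satisfies*

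$$\max_x|\phi(x,t)|\le C\varepsilon^{3/4}t^{7/8}\qquad(t\ge1/\varepsilon), \tag{15}$$

*where $C$ depends only on $s$, $\beta$, $\chi$, and the initial energy.*

The proof is given in Appendix D. The ratio of the true amplitude to $a(c_0(\varepsilon t))$ is then at most a constant times $(\varepsilon^2t)^{-1/8}$. Thus the first-order law fails for $t\gg\varepsilon^{-2}$, whatever tracking rule is used.

## IV. THEORETICAL MODEL

### A. Deformation of the soliton

Let $\mathcal A$ be the linearization of $\mathcal F$ at $Q_c$. Substituting $z=Q_c+\varepsilon\zeta$ and $\dot c=\varepsilon\Omega$ into Eq. (4) gives, at order $\varepsilon$,

$$(\mathcal A+c\,\partial_\xi)\zeta=\Omega Q_c'-f(\Phi). \tag{16}$$

We now solve this linear equation exactly. Its first three components give

$$\begin{aligned}\zeta_v&=n-\frac{\Phi\zeta_\phi}{1-c^2}, & n&=\bar n+\frac{1}{1-c^2}\int_0^\xi\big[\Omega(j+2cj')-\chi\big]d\xi,\\ \zeta_V&=\kappa-c\zeta_v-\Omega\int_0^\xi j'\,d\xi, & \zeta_\psi&=\Omega\Phi'-c\,\partial_\xi\zeta_\phi .\end{aligned}\tag{17}$$

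We choose the integration constants to be $\bar n$ from Eq. (13) and $\kappa=\frac12[\ell-\Omega(cJ)']$. The fourth component becomes

$$L\zeta_\phi=-n\Phi+\Omega(\Phi+2c\Phi')_\xi+\beta\chi\cos\lambda\Phi,\qquad L=-w^2\partial_\xi^2+1-6\operatorname{sech}^2\frac\xi w . \tag{18}$$

The Pöschl–Teller operator $L$ has the simple eigenvalues $-3$ and $0$, and the rest of its spectrum is $[1,\infty)$. The profile equation $w^2\Phi_{\xi\xi}=\Phi-c^2j\Phi$ gives

$$L\Phi_\xi=0,\qquad L(\xi\Phi)_\xi=-2\Phi,\qquad L\Phi'=2c\Big(\frac{j\Phi}{1-c^2}-\Phi_{\xi\xi}\Big). \tag{19}$$

The inner product of the right-hand side of Eq. (18) with $\Phi_\xi$ is

$$\int j\big[\Omega(j+2cj')-\chi\big]d\xi+\Omega\Big(c\int\Phi_\xi^2\,d\xi\Big)'=\Omega p'-G=0 .$$

Since $\int k_x\Phi_\xi\,d\xi>0$, Eq. (18) has a unique solution $\zeta_\phi\in H^2$ with $\int k_x\zeta_\phi\,d\xi=0$. This solution depends smoothly on $c$. Eqs. (13) and (17) then give $\zeta\to n_\pm e_\pm$ as $\xi\to\pm\infty$, so the far field is purely outgoing.

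Separating even and odd parts gives

$$\zeta_\phi=\tfrac12\bar n(\xi\Phi)_\xi+\beta g+\zeta^{o},\qquad Lg=\chi\cos\lambda\Phi, \tag{20}$$

where $g$ is even, and $\zeta^o$ is odd and independent of $\beta$. The first term is the response to the prestress $\varepsilon\bar n$ of the shelves. The second is the response to the torque. Multiplying the equation for $g$ by $\Phi_\xi$ and integrating over $\xi>0$ gives its central value,

$$g_0=g(0)=\frac1a\int_0^\infty\chi\,\Phi_\xi\cos\lambda\Phi\,d\xi . \tag{21}$$

### B. Second-order law

The momentum stored in the deformation is $\varepsilon\Pi$, where $\Pi=\langle\nabla P(Q_c),\zeta\rangle$. Eqs. (17) and (19) give $\Pi=\kappa J-2cJ\bar n+\int\Phi'L\zeta_\phi\,d\xi$. Using Eq. (18) and $\frac12\int\Phi^2d\xi=(1-c^2)J$, we obtain

$$\Pi=\kappa J-(1-c^2)\bar nJ'+\beta I',\qquad I=\frac1\lambda\int\chi\sin\lambda\Phi\,d\xi . \tag{22}$$

The change in the driving force, minus the momentum flux into the shelves, is measured by

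$$\Gamma=-\int\chi\big[\zeta_v+\beta(\zeta_\phi\cos\lambda\Phi)_\xi\big]d\xi-(1-c)n_+^2+(1+c)n_-^2 . \tag{23}$$

By Eq. (20), $\Gamma=\Gamma_0+\beta\Gamma_1$, where

$$\begin{aligned}\Gamma_0&=\bar n\int\chi\big(j+\tfrac12\xi j_\xi-1\big)d\xi-(1-c)n_+^2+(1+c)n_-^2,\\ \Gamma_1&=\int\chi\Big[\frac{\Phi g}{1-c^2}-(\zeta^o\cos\lambda\Phi)_\xi\Big]d\xi .\end{aligned}\tag{24}$$

Below, all coefficients are evaluated at $c_0(\tau)$.

**Theorem 3.** *Under the assumptions of Theorem 1, let $c_1(\tau)$ solve*

$$\frac{d}{d\tau}\big(p'c_1+\Pi\big)=G'c_1+\Gamma,\qquad \big(p'c_1+\Pi\big)\big|_{\tau=0}=\langle\nabla P(Q_{c_{in}}),r\rangle . \tag{25}$$

*As $\varepsilon\to0$, uniformly for $0\le\tau\le\tau_*$,*

$$Y(\tau/\varepsilon)=\frac1\varepsilon\int_0^\tau c_0\,d\tau+\int_0^\tau c_1\,d\tau+o(1). \tag{26}$$

*Moreover, on every subinterval of $[0,\tau_*]$, the average of $[\max_x\phi-a(c_0)]/\varepsilon$ converges to the average of*

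$$a_1=a'c_1+\tfrac12a\bar n+\beta g_0 . \tag{27}$$

The proof is given in Appendix C. The amplitude is averaged because switching on the force can excite fast oscillations of size $\varepsilon$. Eqs. (25) and (27) replace Eqs. (18) and (31) of Ref. [4]. The deformation by the prestress $\bar n$, which is absent there, contributes even for $b=0$.

## V. SYMMETRY BREAKING

### A. Asymmetric amplification

Let $\beta>0$, and let $a_1^\pm$ be the amplitude corrections of the positive and negative pulses. We launch them with equal mean amplitudes, $a_1^+(0)=a_1^-(0)$. This can be arranged by adding a multiple of $Q'_{c_{in}}$ to $r$.

Since $G=p'\Omega$, Eq. (25) can be written as $d(c_1/\Omega)/d\tau=(\Gamma-\Omega\Pi')/G$. We subtract the equations for $\beta$ and $-\beta$ and use Eq. (27). The terms independent of $\beta$ cancel, leaving

$$a_1^+-a_1^-=2\beta R\int_0^\tau\mathcal M\,d\tau,\qquad \mathcal M=\frac{\Gamma_1-\Omega I''}{G}+\Omega\Big(\frac{g_0}{R}\Big)' . \tag{28}$$

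In the present variables, Eqs. (34) and (35) of Ref. [4] have the same form, but with

$$\mathcal M_{\rm TG}=\frac{I'}{c\,p'}>0 . \tag{29}$$

### B. Reversal near the stability threshold

To compare these coefficients explicitly, we take the flat window and let $h\to\infty$ and then $\lambda\to0$. Then $I\to\pi aw$ and $g_0\to-1$, together with their $c$ derivatives.

The coefficient $\Gamma_1$ vanishes in this limit. Indeed, with $L$ inverted on even functions,

$$\Gamma_1=\frac1{1-c^2}\int\chi\cos(\lambda\Phi)\,L^{-1}(\chi\Phi)\,d\xi-2\zeta^o(h)\cos\lambda\Phi(h).$$

As $h\to\infty$, the odd part of the right-hand side of Eq. (18) converges in $L^2$. Hence $\zeta^o$ converges in $H^2$, and $\zeta^o(h)\to0$. By Eq. (19), $L^{-1}(\chi\Phi)$ differs from $-\frac12(\xi\Phi)_\xi$ by an amount exponentially small in $L^2$. The remaining integral $\int(\xi\Phi)_\xi\cos\lambda\Phi\,d\xi$ is $O(\lambda^2)$.

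Therefore, locally uniformly on $(0,c_*)$,

$$\mathcal M\to\mathcal M_\infty=-\frac{I''}{p'}+\frac{R'}{a'R},\qquad I=\frac{2\pi w\sqrt{1-c^2}}{c},\qquad R=\frac{3w^4}{q\sqrt{1-c^2}} . \tag{30}$$

**Theorem 4.** *For every $0<s<1$, the limiting coefficients satisfy $\mathcal M_\infty/\mathcal M_{\rm TG}\to2$ as $c\to0$, and $\mathcal M_\infty<0$ on an interval just below $c_*$. If $c_{in}$ lies in this interval, $h$ is large, and $\lambda$ is small, then $a_1^->a_1^+$ on an initial interval $0<\tau<\tau_1$.*

*Proof.* With $y=c^2/s^2$, direct differentiation gives

$$I''=\frac{2\pi s^4\mathcal N}{c^3w^3(1-c^2)^{3/2}},\qquad \mathcal N=2-3(1+s^2)y+6s^2y^2-s^2(1+s^2)y^3 . \tag{31}$$

As $c\to0$, we have $-cI''/I'\to2$, $\mathcal M_{\rm TG}\sim\pi c/8$, and $R'/(a'R)=O(c^3)$. This gives the factor 2.

At $c=c_*$, the condition $q=0$ reads $s^2=(9y-6-2y^2)/y^2$. Substitution gives

$$y\,\mathcal N=-(1-y)^2(2y^2-11y+18)<0 . \tag{32}$$

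Hence $-I''/p'<0$ just below $c_*$. The zero of $q$ is simple, so $R'/R\to+\infty$ there. Since $a'<0$, the second term of $\mathcal M_\infty$ is also negative. The last statement follows from Eqs. (28) and (30). ∎

For $s\to0$ at fixed $y$, the comparison reduces to

$$\frac{\mathcal M_\infty}{\mathcal M_{\rm TG}}=\frac{2-3y}{1-y}-\frac{4y(5y-3)}{3\pi(1-y)^2}. \tag{33}$$

The stable range is then $y<0.81$, and the sign changes at $y\approx0.63$. For the material of Ref. [4], $s\approx0.254$ and $\lambda=0.015$. Eq. (9) places the stability threshold at $A\approx0.127$, and Eq. (30) is negative between this value and $A\approx0.145$. At larger amplitudes it favors the positive pulse, which is the sign observed in Ref. [4].

### C. Origin of the difference

The torque supplies the power $\varepsilon^2\beta\Omega I'$, and Ref. [4] assigns it to a change of speed. However, $\nabla E(Q_c)=c\nabla P(Q_c)$, so the torque-induced deformation stores the energy $\varepsilon\beta cI'$. The rate of change of this energy is also of order $\varepsilon^2$. The deformation further changes the work of the force and shifts the peak by $\varepsilon\beta g_0$. These three effects are missing from Eq. (29), and Eq. (28) includes them.

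## VI. CONCLUSION

In conclusion, we have proved that a weak constant force amplifies every stable pulse of the continuum model to any prescribed gain, with an error $O(F)$ once two acoustic shelves are included. The complete second-order law shows that eccentric loading does not always favor the positive pulse. The launch amplitude can select which sign initially grows faster.

The first-order law holds on the time scale $F^{-1}$ and fails beyond $F^{-2}$. The range between these scales remains open. Our expansions are asymptotic as $F\to0$. The force simulated in Ref. [4] corresponds to $\varepsilon\approx0.6$ and acts on a finite discrete chain, so we do not claim quantitative agreement with those simulations.

## Appendix A: EXISTENCE AND COERCIVITY

For a prescribed continuous $Y$, the linear part of Eq. (4) generates a strongly continuous group on $\mathcal X$, and the remaining terms are locally Lipschitz. If $z_t=\mathcal F(z)+\mathcal E$ with $\mathcal E\in L^1_t\mathcal X$, approximation by smooth data gives

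$$\dot E=\langle\nabla E(z),\mathcal E\rangle,\qquad \dot P=\langle\nabla P(z),\mathcal E\rangle . \tag{A1}$$

This proves Eq. (6), and hence

$$\sqrt{2E(t)}\le B(t)=\sqrt{2E(0)}+\varepsilon t\sqrt{1+\beta^2}\,\|\chi\|_{L^2}. \tag{A2}$$

The energy controls $\|z\|$, so the solution is global. It depends continuously on the path $Y$, because translation of $\chi$ is continuous in $L^2$.

While $\phi$ is close to a pulse in $L^2$, the implicit function theorem solves Eq. (10) for the center, whose velocity is

$$\dot Y=-\frac{\int k_x\psi\,dx}{\int k_x\phi_x\,dx}. \tag{A3}$$

By Eq. (A2), $\phi$ stays close to a pulse for a short time, whatever the prescribed path. The map from that path to the resulting center therefore sends a compact convex set of Lipschitz paths continuously into itself. Schauder's theorem gives a solution of Eqs. (4) and (10). It can be continued while $\phi$ remains near the pulse family.

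Next, let $S_c=E-cP$, so that $\nabla S_c(Q_c)=0$. As in Appendix D of Ref. [4], its Hessian is

$$\begin{aligned}\mathcal B(\eta)=\int\Big[&(\eta_V+c\eta_v)^2+(\eta_\psi+c\,\partial_\xi\eta_\phi)^2\\&+(1-c^2)\Big(\eta_v+\frac{\Phi\eta_\phi}{1-c^2}\Big)^2+\eta_\phi L\eta_\phi\Big]d\xi .\end{aligned}\tag{A4}$$

It has one negative direction, and its kernel is spanned by $\partial_\xi Q_c$. Differentiating $\nabla S_c(Q_c)=0$ gives

$$\nabla^2S_c(Q_c)\,Q_c'=\nabla P(Q_c),\qquad \mathcal B(Q_c')=p'<0 . \tag{A5}$$

Hence $\mathcal B\ge0$ on the $\mathcal B$-orthogonal complement of $Q_c'$, which is $\langle\nabla P(Q_c),\eta\rangle=0$. On this space it vanishes only on the kernel, and the condition $\int k_x\eta_\phi\,d\xi=0$ removes the kernel. Since $\mathcal B$ is a coercive form plus a weakly continuous one, these two conditions imply

$$\mathcal B(\eta)\ge C^{-1}\|\eta\|^2 . \tag{A6}$$

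By continuity, this bound is uniform on compact subsets of $(0,c_*)$.

## Appendix B: PROOF OF THEOREM 1

Choose a smooth $\vartheta$ that vanishes for $\xi\le0$ and equals 1 for $\xi\ge1$, and put $\vartheta_\pm=\vartheta(\pm\xi)$. By Section IV A, the function

$$\zeta^{\rm loc}=\zeta-\sum_\pm\vartheta_\pm n_\pm e_\pm$$

and its $\xi$ and $c$ derivatives lie in $\mathcal X$. With coefficients evaluated at $c_0(\varepsilon t)$, define

$$\tilde z=\varepsilon\Big(\zeta^{\rm loc}+\sum_\pm\vartheta_\pm N_\pm e_\pm\Big),\qquad \hat z=z-\tilde z,\qquad \rho=\hat z-Q_{c_0}. \tag{B1}$$

All profiles are centered at $Y(t)$. Initially, $\|\rho\|=O(\varepsilon)$. We work on the maximal interval on which $\|\rho\|\le\delta$ and $|\dot Y|\le s$, for a small fixed $\delta$. Eqs. (10) and (A3) give

$$\int k_x\rho_\phi\,d\xi=0,\qquad |\dot Y-c_0|\le C(\varepsilon+\|\rho\|). \tag{B2}$$

*Step 1: equation for $\hat z$.* A shelf point at position $\xi$ was emitted at most a time $|\xi|/(1-s)$ earlier. Points beyond the shelf fronts have $|\xi|\ge(1-s)t$. Therefore, for $\pm\xi\ge0$,

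$$|N_\pm-n_\pm|\le C\varepsilon|\xi|+C\,\mathbf 1_{|\xi|\ge(1-s)t}. \tag{B3}$$

Against any exponentially decaying weight, this difference is $O(\varepsilon+e^{-\gamma t})$ for some $\gamma>0$.

For $\pm\xi>0$, the shelves satisfy $(\partial_t\pm\partial_x)N_\pm=0$ in distributions. With $e_4=(0,0,0,1)$, it follows that

$$\begin{aligned}\varepsilon^{-1}(\mathcal A-\partial_t)\tilde z={}&(\mathcal A+c_0\partial_\xi)\zeta-\varepsilon\Omega(\zeta^{\rm loc})'\\&+(\dot Y-c_0)\Big(\partial_\xi\zeta^{\rm loc}+\sum_\pm N_\pm\,\partial_\xi\vartheta_\pm\, e_\pm\Big)\\&+\sum_\pm(N_\pm-n_\pm)\big[(c_0\mp1)\,\partial_\xi\vartheta_\pm\, e_\pm-\vartheta_\pm\Phi e_4\big].\end{aligned}\tag{B4}$$

The difference $\mathcal F(\hat z+\tilde z)-\mathcal F(\hat z)-\mathcal A\tilde z$ contains $\tilde z$ only through $\tilde\phi$ and $\tilde v$. The first is $O(\varepsilon)$ in $H^1$. The second is $O(\varepsilon)$ in $L^\infty$ and is always multiplied by $\rho_\phi$ or $\tilde\phi$. Hence this difference is $O(\varepsilon^2+\varepsilon\|\rho\|)$ in $\mathcal X$, as is $\varepsilon[f(\phi)-f(\Phi)]$. Eqs. (16) and (B2)–(B4) now give

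$$\hat z_t=\mathcal F(\hat z)+\mathcal E,\qquad \big\|\mathcal E-\varepsilon\Omega Q'_{c_0}\big\|\le C\varepsilon\big(\varepsilon+\|\rho\|+e^{-\gamma t}\big). \tag{B5}$$

*Step 2: Lyapunov functional.* Define $c(t)$ near $c_0$ by $p(c)=P(\hat z)$, and set

$$\eta=\hat z-Q_c,\qquad \Lambda=E(\hat z)-E(Q_c),\qquad m=p(c)-p(c_0).$$

Then $\|\rho\|$ is comparable to $\|\eta\|+|m|$. Since $P$ is quadratic,

$$\langle\nabla P(Q_c),\eta\rangle=-P(\eta)=O(\|\eta\|^2). \tag{B6}$$

Also, $\int k_x\eta_\phi\,d\xi=0$ and $\Lambda=S_c(\hat z)-S_c(Q_c)=\frac12\mathcal B(\eta)+O(\|\eta\|^3)$. By Eq. (A6), $\Lambda$ is comparable to $\|\eta\|^2$.

Since $dE(Q_c)/dc=cp'$, Eq. (A1) gives $\dot\Lambda=\langle\nabla S_c(\hat z),\mathcal E\rangle$. Here $\nabla S_c(\hat z)=O(\|\eta\|)$, and Eqs. (A5) and (B6) give $\langle\nabla S_c(\hat z),Q_c'\rangle=O(\|\eta\|^2)$. Similarly, $\dot m=\langle\nabla P(\hat z),\mathcal E\rangle-\varepsilon\Omega p'(c_0)$, in which the leading terms cancel. Therefore,

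$$|\dot\Lambda|\le C\varepsilon\|\rho\|\big(\varepsilon+\|\rho\|+e^{-\gamma t}\big),\qquad |\dot m|\le C\varepsilon\big(\varepsilon+\|\rho\|+e^{-\gamma t}\big). \tag{B7}$$

The quantity $Z=(\Lambda+m^2+\varepsilon^2)^{1/2}$ is comparable to $\|\rho\|+\varepsilon$ and satisfies $\dot Z\le C\varepsilon(Z+e^{-\gamma t})$. Gronwall's inequality gives $\|\rho\|\le C\varepsilon e^{C\tau_*}$.

For small $\varepsilon$, this bound and Eq. (B2) strictly improve both assumptions defining the interval. The solution therefore extends to $\tau_*/\varepsilon$. Eq. (14) follows because $\|\tilde z-\varepsilon\sum_\pm N_\pm e_\pm\|\le C\varepsilon$. ∎

## Appendix C: PROOF OF THEOREM 3

Regard $\rho^\varepsilon=\rho/\varepsilon$ as a function of $(\xi,\tau)$, and let $\nu^\varepsilon=(\dot Y-c_0)/\varepsilon$. By Appendix B, they are bounded in $L^\infty_\tau\mathcal X$ and $L^\infty_\tau$. Take a subsequence with weak-* limits $\bar\rho$ and $\nu$.

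In the moving frame, Eq. (B5) becomes

$$(\mathcal A+c_0\partial_\xi)\rho^\varepsilon+\nu^\varepsilon\partial_\xi Q_{c_0}=\varepsilon\partial_\tau\rho^\varepsilon-\varepsilon\nu^\varepsilon\partial_\xi\rho^\varepsilon+O_{\mathcal X}(\varepsilon+e^{-\gamma\tau/\varepsilon}). \tag{C1}$$

The right-hand side tends to zero in distributions. Differentiating $\mathcal F(Q_c)+c\,\partial_\xi Q_c=0$ in $c$ gives $(\mathcal A+c\,\partial_\xi)Q_c'=-\partial_\xi Q_c$. Hence, for almost every $\tau$, $\bar\rho-\nu Q'_{c_0}$ lies in the kernel of $\mathcal A+c_0\partial_\xi$ in $\mathcal X$.

This kernel is found from the homogeneous versions of Eqs. (17) and (18). Square integrability forces both integration constants to vanish, so the kernel is spanned by $\partial_\xi Q_{c_0}$. Eq. (B2) excludes this direction. Therefore,

$$\bar\rho=\nu\,Q'_{c_0}. \tag{C2}$$

It remains to identify $\nu$ from the exact momentum balance. We expand $P$ at $z=Q_{c_0}+\tilde z+\varepsilon\rho^\varepsilon$. The shelves contribute $\varepsilon^2\int(N_+^2-N_-^2)\,dx$. Their cross terms with the remaining corrections are $O(\varepsilon^{3/2})$. Changing variables to the emission time, with $|dx|=(1\mp\dot Y)\,dt_1$, and using Eq. (B3), we obtain

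$$\begin{aligned}\frac{P(z)-p(c_0)}{\varepsilon}={}&\Pi+\langle\nabla P(Q_{c_0}),\rho^\varepsilon\rangle+\int_0^\tau\big[(1-c_0)n_+^2-(1+c_0)n_-^2\big]d\tau\\&+O(\varepsilon^{1/2}+e^{-\gamma\tau/\varepsilon}).\end{aligned}\tag{C3}$$

On the other hand, expanding Eq. (6) and subtracting $dp(c_0)/d\tau=G$ gives

$$\begin{aligned}\frac{d}{d\tau}\frac{P(z)-p(c_0)}{\varepsilon}={}&-\int\chi\Big[\zeta_v+\rho_v^\varepsilon+\beta\big((\zeta_\phi+\rho^\varepsilon_\phi)\cos\lambda\Phi\big)_\xi\Big]d\xi\\&+O(\varepsilon+e^{-\gamma\tau/\varepsilon}).\end{aligned}\tag{C4}$$

The unperturbed torque term has dropped out by parity. The initial value of the differentiated quantity is $\langle\nabla P(Q_{c_{in}}),r\rangle+O(\varepsilon)$.

We integrate Eq. (C4), insert Eq. (C3), and pass to the weak limit. By Eq. (C2), the $\rho_v^\varepsilon$ term gives $G'\nu$, and the $\rho^\varepsilon_\phi$ term vanishes by parity. Thus

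$$p'\nu+\Pi=\langle\nabla P(Q_{c_{in}}),r\rangle+\int_0^\tau(G'\nu+\Gamma)\,d\tau . \tag{C5}$$

This linear equation has the unique solution $\nu=c_1$, so the whole family converges. Integrating the bounded functions $\nu^\varepsilon$ gives Eq. (26).

Finally, $\phi(Y,t)=a+\varepsilon\zeta_\phi(0)+\varepsilon\rho^\varepsilon_\phi(0,\tau)$, and evaluation at a point is weakly continuous on $H^1$. The function $\phi-\Phi$ is Hölder continuous with exponent $1/2$ and constant $O(\varepsilon)$, while $\Phi$ has a nondegenerate maximum. Hence $\max_x\phi=\phi(Y,t)+O(\varepsilon^{4/3})$. Eqs. (20) and (C2) give Eq. (27). ∎

## Appendix D: PROOF OF THEOREM 2

Fix $x_0$ and $t\ge1/\varepsilon$, and let $\varphi(x)=e^{-|x-x_0|/t}$. Then $\|\varphi\|_{L^2}=t^{1/2}$ and $\|\varphi_x\|_{L^2}=t^{-1/2}$. Since $\phi^2=2(\sigma-v)$ and $v_t=V_x$, the quantity $M=\int\varphi\,\phi(t)^2dx$ satisfies

$$M=\int\varphi\,\phi(0)^2dx+2\int\varphi\,[\sigma(t)-\sigma(0)]\,dx+2\int_0^t\!\!\int\varphi_xV\,dx\,dt_1 . \tag{D1}$$

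By Eq. (A2), the $L^2$ norms of $\sigma$, $V$, and $s\phi_x$ up to time $t$ are at most $B(t)\le C\varepsilon t$. Therefore,

$$M\le B(0)^2+6t^{1/2}B(t)\le C\varepsilon t^{3/2},$$

and

$$2\phi(x_0,t)^2\le\int\big|(\varphi\phi^2)_x\big|\,dx\le\frac Mt+\frac2s\sqrt M\,B(t)\le C\varepsilon^{3/2}t^{7/4}. \tag{D2}$$

Since $x_0$ is arbitrary, Eq. (15) follows. ∎

## REFERENCES

[1] B. Deng, J. R. Raney, V. Tournat, and K. Bertoldi, Elastic vector solitons in soft architected materials, Phys. Rev. Lett. **118**, 204102 (2017).

[2] B. Deng, P. Wang, Q. He, V. Tournat, and K. Bertoldi, Metamaterials with amplitude gaps for elastic solitons, Nat. Commun. **9**, 3410 (2018).

[3] Z. Tang, T. Ma, H. Chen, and Y. Gao, Evolution of static to dynamic mechanical behavior in topological nonreciprocal robotic metamaterials, arXiv:2404.19231.

[4] Z. Tang and Y. Gao, Constant force amplifies pulse solitons via polarization coupling in mechanical metamaterials, arXiv:2610.35284.

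[5] D. J. Kaup and A. C. Newell, Solitons as particles, oscillators, and in slowly changing media: A singular perturbation theory, Proc. R. Soc. Lond. A **361**, 413 (1978).

[6] R. Grimshaw, Slowly varying solitary waves. I. Korteweg–de Vries equation, Proc. R. Soc. Lond. A **368**, 359 (1979).

[7] M. Grillakis, J. Shatah, and W. Strauss, Stability theory of solitary waves in the presence of symmetry, I, J. Funct. Anal. **74**, 160 (1987).

[8] J. Fröhlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Solitary wave dynamics in an external potential, Commun. Math. Phys. **250**, 613 (2004).

[9] J. Holmer and M. Zworski, Soliton interaction with slowly varying potentials, arXiv:0709.0478.

[10] J. Holmer, Dynamics of KdV solitons in the presence of a slowly varying potential, arXiv:1001.1583.

[11] C. Muñoz, On the soliton dynamics under slowly varying medium for generalized Korteweg–de Vries equations, Anal. PDE **4**, 573 (2011).

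[12] R. W. S. Westdorp and H. J. Hupkes, Soliton amplification in the Korteweg–de Vries equation by multiplicative forcing, Commun. Pure Appl. Anal. **24**, 1048 (2025).

[13] J. Holmer and N. Malik, Effective dynamics of gray solitons in a slowly varying momentum field, arXiv:2611.40193.
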